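\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\on}{\operatorname}
\newcommand{\id}{\on{id}}
\newcommand{\ad}{\on{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\KM}{\mathbb K}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title[Functional twists beyond the coboundary case]
{Functional twists and commutative subalgebras of enveloping algebras
beyond the coboundary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite dimensional Lie bialgebras $\g$ for which the group
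law of $G^*$ is a formal Poisson twist of the addition of $\g^*$. They are
those whose cobracket is a coboundary plus a sum of terms $a\wedge E$, with
$a$ central and $E$ a derivation. This extends a theorem of Enriquez and
Halbout on coboundary Lie bialgebras. For such $\g$ we prove: (a) the formal
Poisson manifold $G^*$ is linearizable; (b) the inclusion
$S(\g^*)^\g\subset S(\g^*)$ lifts to an algebra morphism into $U(\g^*)$ if and
only if $S(\g^*)^\g$ is Poisson commutative. We also prove (a), formally and
analytically, under a weaker condition on the $2$-jets of the dressing vector
fields. This condition does not force the dressing action to be linearizable.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $(\g,\delta)$ be a finite dimensional Lie bialgebra over a field $\KM$ of
characteristic $0$. Let $\z$ be its center and $G^*$ the formal Poisson-Lie
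group with Lie algebra $\g^*$. We call $\g$ {\it weakly coboundary} if
\begin{equation}\label{weak}
\delta(x)=x\cdot r+\sum_i\big(a_i\otimes E_i(x)-E_i(x)\otimes a_i\big)
\end{equation}
for some $r\in\wedge^2(\g)$, $a_i\in\z$ and $E_i\in\on{Der}(\g)$. In the
coboundary case the sum is absent. The class also contains the Lie bialgebras
with $\delta(\g)\subset\wedge^2(\z)$, and the sub-bialgebras of coboundary Lie
bialgebras which are Lie ideals (Section \ref{sect:ex}).

\medskip

For coboundary $\g$, Enriquez and Halbout constructed a Hamiltonian twist
carrying the addition of $\g^*$ to the group law of $G^*$. They deduced a
formal Poisson isomorphism $\g^*\simeq G^*$ and an algebra embedding
$S(\g^*)^\g\hookrightarrow U(\g^*)$ (\cite{EH1}, Theorem 1.3, Corollary 2.1,
Theorem 3.3). The closest related results keep the coboundary hypothesis.
Such Lie bialgebras were quantized in \cite{EH2}. Alekseev and Meinrenken
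linearized the Poisson structure and the product of $G^*$ in the smooth
category (\cite{AM2}). Their Rouvi\`ere isomorphism (\cite{AM1}, see also
\cite{To}) applies to the symmetric pair formed by a coboundary Lie bialgebra
and its double.

\medskip

We find the exact range of validity of the twist construction. The group law
of $G^*$ is a twist of the addition by a Poisson automorphism of
$\g^*\times\g^*$ {\it if and only if} $\g$ is weakly coboundary (Theorem
\ref{thm:twist}). The proof needs no associator.

\smallskip

In Section \ref{sect:lin}, we show that $G^*$ is linearizable as soon as the
quadratic parts of the dressing vector fields are radial in some coordinates
(Theorem \ref{thm:lin}). Laurent-Gengoux and Voglaire proved that the dressing
action is linearizable exactly when an Atiyah class vanishes, and asked whether
the Poisson structure is then linearizable (\cite{LV}). Theorem \ref{thm:lin}
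gives a positive answer. In the smooth category, that answer can also be
obtained by combining \cite{LV} with the equivalence between linearizing a
Poisson structure and linearizing its cotangent algebroid (\cite{FMo},
Example 5.2, and \cite{FMa}). Our hypothesis is strictly weaker than the
vanishing of the Atiyah class (Example \ref{ex:proj}). Some hypothesis is
needed, since Poisson-Lie groups are not always linearizable
(\cite{CGR,Ba}).

\smallskip

In Section \ref{sect:theta}, we prove that for weakly coboundary $\g$, the
inclusion $S(\g^*)^\g\subset S(\g^*)$ lifts to an algebra morphism into
$U(\g^*)$ {\it if and only if} $S(\g^*)^\g$ is Poisson commutative (Theorem
\ref{thm:theta}). This condition is automatic for coboundary $\g$. The argument
of \cite{EH1} is not sufficient here, because our twists act nontrivially on
invariants. We correct their effect by a factor of Duflo type, which is first
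constructed with rational coefficients and then shown to create no poles.
Examples are given in Section \ref{sect:ex}.

\smallskip

The use of the co-Hochschild complex follows \cite{Dr,EH1}. Twisting the
addition by an automorphism, and absorbing a Jacobian cocycle by a Duflo
factor, are ideas from Kashiwara-Vergne theory (\cite{KV,AT}). Linearization by
means of a vector field of Euler type is a known method (see \cite{Me}).

\subsection*{Notation}
A dot denotes the action of $\g$, or of $\on{Der}(\g)$, on tensors. We set
$\langle[\xi,\eta],x\rangle=\langle\xi\otimes\eta,\delta(x)\rangle$ and
$\delta_\xi(x)=(\xi\otimes\id)(\delta(x))$.

Let $\cO_k=\widehat S(\g^{\oplus k})$ be the ring of formal functions on
$(\g^*)^k$, with its linear Poisson bracket. Let $\Delta_0:\cO_1\to\cO_2$ be
dual to the addition. Upper indices denote substitutions: for instance
$f^{12,3}(\xi,\eta,\zeta)=f(\xi+\eta,\zeta)$, and
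$x^{1\ldots k}=x^1+\cdots+x^k$ for $x\in\g$. The co-Hochschild differential
starts with
$$
\bd f=f^1-f^{12}+f^2,\qquad \bd g=g^{2,3}-g^{12,3}+g^{1,23}-g^{1,2}.
$$
We use the following fact (\cite{Dr}).

\smallskip\noindent
(H) {\it For a vector space $U$, the $k$th cohomology of
$(S(U)^{\otimes\cdot},\bd)$ is concentrated in polynomial degree $k$, and
antisymmetrization identifies it with $\wedge^k(U)$.}
\smallskip

Let $\m$ be the maximal ideal of $\cO_{G^*}$. A {\it coordinate system} on
$G^*$ is a continuous algebra isomorphism $\cO_1\to\cO_{G^*}$ inducing the
identity of $\g=\m/\m^2$.

\section{Existence of functional twists}\label{sect:twist}

A {\it functional twist} for $\g$ is a Poisson automorphism $F$ of $\cO_2$,
tangent to the identity, such that in some coordinate system the coproduct of
$\cO_{G^*}$ is $\Delta=F\circ\Delta_0$. The twists of \cite{EH1} are the
automorphisms $F=\exp\{\rho,-\}$.

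For $E\in\on{Der}(\g)$, let $E^{(i)}$ be the derivation of $\cO_k$ which acts by
$E$ on the $i$th copy of $\g$ and by $0$ on the others. For $n\geq2$, let
$\cT_{k,n}$ be the span of the derivations
$$
\{w,-\},\quad w\in S^n(\g^{\oplus k}),\qquad\text{and}\qquad
CE^{(i)},\quad C\in S^{n-1}(\z^{\oplus k}).
$$
They raise degrees by $n-1$. They are Poisson derivations, because $C$ is a
Casimir function. Derivations of $\g$ preserve $\z$, so
$[\cT_{k,n},\cT_{k,n'}]\subset\cT_{k,n+n'-1}$. Hence
$\cT_k=\prod_{n\geq2}\cT_{k,n}$ is a pronilpotent Lie algebra.

\begin{theorem}\label{thm:twist}
A functional twist for $\g$ exists if and only if $\g$ is weakly coboundary.
It can then be chosen in $\exp(\cT_2)$. For any functional twist, the
corresponding coordinate system is a Poisson isomorphism $\g^*\simeq G^*$.
\end{theorem}

We prove existence in a more precise form, which is needed in Section
\ref{sect:theta}. Let $M_n=\on{Hom}(\g,\g^{\otimes n})$. For a module $M$ over
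the symmetric group $\mathfrak S_n$, set
$M[k]=M\otimes_{\mathfrak S_n}(\KM^k)^{\otimes n}$. This is an exact functor of
$M$, and
$$
M_n[k]=\on{Hom}(\g,S^n(\g^{\oplus k})).
$$
The substitutions, and therefore $\bd$, act only on the factor
$(\KM^k)^{\otimes n}$. Define
$$
\tau:\cT_{k,n}\to M_n[k],\qquad \tau(W)(x)=W(x^{1\ldots k}).
$$
Let $N_n\subset M_n$ be the $\mathfrak S_n$-submodule generated by the maps
$x\mapsto x\cdot w$, where $w\in\g^{\otimes n}$, and
$x\mapsto a_1\otimes\cdots\otimes a_{n-1}\otimes E(x)$, where $a_j\in\z$ and
$E\in\on{Der}(\g)$. Comparing generators gives $\tau(\cT_{k,n})=N_n[k]$.
Moreover, $\g$ is weakly coboundary exactly when $\delta\in N_2$.

\begin{proposition}\label{prop:twist}
Let $N'_n\subset N_n$ $(n\geq2)$ be $\mathfrak S_n$-submodules, and set
$\cL_{k,n}=\tau^{-1}(N'_n[k])\subset\cT_{k,n}$. Assume that $\delta\in N'_2$,
and that $\cL_k=\prod_n\cL_{k,n}$ is a Lie subalgebra of $\cT_k$ for each $k$.
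Then there is $W\in\cL_2$ such that $\Delta=e^W\circ\Delta_0$ in some
coordinate system.
\end{proposition}

{\em Proof.} For $W\in\cT_2$, there is $W^{12,3}\in\cT_3$ such that
$$
(\Delta_0\otimes\id)\circ W=W^{12,3}\circ(\Delta_0\otimes\id).
$$
Indeed, for $\{w,-\}$, $CE^{(1)}$ and $CE^{(2)}$ one can take
$\{w^{12,3},-\}$, $C^{12,3}(E^{(1)}+E^{(2)})$ and $C^{12,3}E^{(3)}$. Choose
$W^{1,23}$ in the same way, and set $W^{1,2}=W\otimes\id$,
$W^{2,3}=\id\otimes W$. The images under $\tau$ of these four elements are the
corresponding substitutions of $\tau(W)$. So they lie in $\cL_3$ if
$W\in\cL_2$.

In exponential coordinates, $\Delta(x)=x^{12}+\frac12\delta(x)+\cdots$. As
$\delta\in N'_2$, some $W\in\cL_{2,2}$ solves the problem up to degree $2$.

Let $n\geq3$, and write $\equiv$ for equality modulo terms of degree $>n$.
Assume that we have coordinates and $W\in\cL_2$ such that
$$
\Delta(x)\equiv e^W(x^{12})+o(x)\quad(x\in\g),\qquad\text{with }o\in M_n[2].
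$$
The coassociativity of $\Delta$ gives
$$
e^{W^{1,2}}e^{W^{12,3}}(x^{123})+o(x)^{1,2}+o(x)^{12,3}\equiv
e^{W^{2,3}}e^{W^{1,23}}(x^{123})+o(x)^{2,3}+o(x)^{1,23}.
$$
By the Baker-Campbell-Hausdorff formula, there is $\Psi\in\cL_3$ with
\begin{equation}\label{cocycle}
e^{W^{1,2}}e^{W^{12,3}}=e^{W^{2,3}}e^{W^{1,23}}e^\Psi .
\end{equation}
Then $(e^\Psi-1)(x^{123})\equiv\bd o(x)$. Since $e^\Psi-1$ raises degrees, we
have $(e^\Psi-1)^s(x^{123})\equiv0$ for $s\geq2$. Expanding the logarithm, we
get $\Psi(x^{123})\equiv\bd o(x)$. Therefore $\bd o\in N'_n[3]$.

Choose an $\mathfrak S_n$-equivariant projector $p:M_n\to N'_n$. It commutes
with $\bd$, so $\bd(o-po)=\bd o-p\,\bd o=0$. As $n\geq3$, (H) provides
$b\in M_n[1]$ with $o-po=\bd b$. Let $\beta$ be the automorphism
$x\mapsto x+b(x)$ of $\cO_1$, and choose $W'\in\cL_{2,n}$ with $\tau(W')=po$.
Then
$$
(\beta\otimes\beta)^{-1}\Delta\beta(x)\equiv e^W(x^{12})+o(x)-\bd b(x)
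\equiv e^{W+W'}(x^{12}).
$$
This completes the step of degree $n$. The corrections have increasing degrees,
so the process converges.
\hfill\qed\medskip

{\em Proof of Theorem \ref{thm:twist}.} If $\g$ is weakly coboundary, apply
Proposition \ref{prop:twist} with $N'_n=N_n$.

Conversely, let $F$ be a functional twist. Since $F$ is Poisson, its quadratic
part is a $1$-cocycle $\g\oplus\g\to S^2(\g\oplus\g)$. Let $c$ be its component
in the direct summand $\g\otimes\g$. The equality $\Delta=F\circ\Delta_0$ gives
$\delta(x)=c(x,x)-c(x,x)^{2,1}$. By the K\"unneth formula,
\begin{equation}\label{kunneth}
H^1(\g\oplus\g,\g\otimes\g)=
\big(H^1(\g,\g)\otimes\z\big)\oplus\big(\z\otimes H^1(\g,\g)\big).
\end{equation}
So $c$ is the sum of a coboundary and of cocycles $(x,y)\mapsto E(x)\otimes a$
and $(x,y)\mapsto a\otimes E(y)$. This proves (\ref{weak}).

Finally, $\Delta=F\circ\Delta_0$ is a Poisson morphism both for the linear
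bracket and for the bracket of $G^*$. These brackets have the same linear part.
If they were different, the lowest term $\gamma(x,y)$ of their difference
$(x,y\in\g)$ would have degree $\geq2$ and satisfy
$\gamma(x,y)^{12}=\gamma(x,y)^1+\gamma(x,y)^2$. This forces $\gamma=0$.
\hfill\qed\medskip

\begin{remark}
When $\g$ is coboundary, the proof can be run with Hamiltonian derivations
only. In the limit, $W=\{\rho,-\}$ and $\Psi=\{\varphi,-\}$ with $\varphi$
invariant, and (\ref{cocycle}) corresponds to the functional cocycle equation
of \cite{EH1}. Here $\varphi$ is an output of the construction.
\end{remark}

\section{Linearization of $G^*$}\label{sect:lin}

Let $\pi$ be the Poisson bivector of $G^*$. For $\xi\in\g^*$ and $x\in\g$, let
$\xi^L$ and $\omega_x$ be the corresponding left invariant vector field and
$1$-form. Set $\alpha^\sharp=\pi(\alpha,-)$. The dressing vector fields are
$v_x=\omega_x^\sharp$; they vanish at the unit $e$. A quadratic vector field is
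called {\it radial} if it has the form $\xi\mapsto\lambda(\xi)\xi$, with
$\lambda$ linear.

\begin{theorem}\label{thm:lin}
Assume that in some coordinate system, the quadratic part of each $v_x$ is
radial. Then $G^*$ has a coordinate system in which $\pi$ is linear. If
$\KM=\mathbb R$ or $\mathbb C$, it can be chosen analytic.
\end{theorem}

We first recall some formulas (see \cite{LW}). The bracket of $1$-forms is
$[\alpha,\beta]=L_{\alpha^\sharp}\beta-L_{\beta^\sharp}\alpha
-d(\pi(\alpha,\beta))$. For any vector field $Y$,
\begin{equation}\label{LY}
(L_Y\pi)(\alpha,\beta)=[\alpha,\beta](Y)-\alpha^\sharp(\beta(Y))
+\beta^\sharp(\alpha(Y)),
\end{equation}
since both sides are tensorial and agree on exact forms. As $\pi$ is
multiplicative, $L_{\xi^L}\pi$ is left invariant, so
$(L_{\xi^L}\pi)(\omega_x,\omega_y)=\xi([x,y])$. Also
$L_{\xi^L}\omega_x=-\omega_{\delta_\xi(x)}$. It follows that
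\begin{equation}\label{dress}
[\omega_x,\omega_y]=\omega_{[x,y]},\qquad
[v_x,\xi^L]=(x\cdot\xi)^L+v_{\delta_\xi(x)}.
\end{equation}

\begin{lemma}\label{lem:rays}
Under the hypothesis of Theorem \ref{thm:lin}, there is a coordinate system
whose Euler vector field $X$ satisfies $[v_x,X]\in\cO_{G^*}X$ for all $x\in\g$.
It is analytic if $\KM=\mathbb R$ or $\mathbb C$.
\end{lemma}

{\em Proof.} Let $\nabla$ be the right invariant connection whose Christoffel
symbols, in the given coordinates, vanish at $e$. It is torsion free, and
$L_{\xi^L}\nabla=0$. The symmetric tensors $T_x=L_{v_x}\nabla$ satisfy
$L_{\xi^L}T_x=-T_{\delta_\xi(x)}$, by (\ref{dress}).

The tensors $(u,w)\mapsto\lambda(u)w+\lambda(w)u$ form a subbundle which is
stable under all Lie derivatives. Let $\overline T_x$ be the class of $T_x$
modulo this subbundle. The value of $T_x$ at $e$ is the Hessian of $v_x$, so all
the $\overline T_x$ vanish at $e$. Then so do all their iterated derivatives
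along the $\xi^L$. Hence $\overline T_x=0$.

Now take normal coordinates for $\nabla$, with Euler field $X$ and Christoffel
symbols $\Gamma$. We have $\nabla_XX=X$, that is, $\Gamma(X,X)=0$. We also have
$T_x(X,X)=\psi X$ for some function $\psi$. Applying $L_{v_x}$ to
$\nabla_XX=X$, we find that $U=[v_x,X]$ satisfies
$$
X(U)+2\Gamma(X,U)=-\psi X,
$$
where $X(U)$ is computed componentwise. By looking at lowest terms, one sees
that this equation has at most one solution vanishing at $e$. If $\phi$ is the
series defined by $X(\phi)+\phi=-\psi$, then $\phi X$ is such a solution. So
$U=\phi X$.
\hfill\qed\medskip

{\em Proof of Theorem \ref{thm:lin}.} For a $1$-form $\alpha$, let
$I(\alpha)\in\m$ be the unique solution of $X(I(\alpha))=\alpha(X)$. This is the
integral of $\alpha$ along the rays, and $I(df)=f$ for $f\in\m$. If
$[v_x,X]=\phi X$, then
$$
X(v_xI(\alpha))=v_x(\alpha(X))-\phi\,\alpha(X)=(L_{v_x}\alpha)(X).
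$$
So $I(L_{v_x}\alpha)=v_xI(\alpha)$. Set $\nu_x=I(\omega_x)$. Applying $I$ to the
first identity of (\ref{dress}), we get
$$
\nu_{[x,y]}=v_x(\nu_y)-v_y(\nu_x)-\pi(\omega_x,\omega_y).
$$
Define a vector field $Y$ by $\omega_x(Y)=\nu_x$. By (\ref{LY}), the last
identity says that $L_Y\pi=-\pi$.

Since $\nu_x=x$ modulo $\m^2$, $Y$ acts on $\m^n/\m^{n+1}$ as multiplication by
$n$. So each $x\in\g$ has a unique lift $\tilde x\in\m$ with
$Y(\tilde x)=\tilde x$. The identity $L_Y\pi=-\pi$ gives
$Y\{\tilde x,\tilde y\}=\{\tilde x,\tilde y\}$, hence
$\{\tilde x,\tilde y\}=\widetilde{[x,y]}$. Over $\mathbb R$ or $\mathbb C$, the
field $Y$ is analytic, and the $\tilde x$ converge by Poincar\'e's linearization
theorem.
\hfill\qed\medskip

\begin{proposition}\label{prop:weaklin}
If $\g$ is weakly coboundary, the quadratic parts of the $v_x$ vanish in some
coordinate system. In particular, Theorem \ref{thm:lin} applies.
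\end{proposition}

{\em Proof.} Set $D_\eta=\ad((\eta\otimes\id)(r))-\sum_i\eta(a_i)E_i$. Formula
(\ref{weak}) gives $[\ad x,D_\eta]-D_{x\cdot\eta}=\ad\delta_\eta(x)$. Define a
connection by $\nabla_{\xi^L}\eta^L=-(D_\eta\cdot\xi)^L$. By (\ref{dress}),
$$
(L_{v_x}\nabla)_e(\xi,\eta)=
\big(-[\ad x,D_\eta]+D_{x\cdot\eta}+\ad\delta_\eta(x)\big)\cdot\xi=0.
$$
In normal coordinates for $\nabla$, the symmetric part of the left side is the
Hessian of $v_x$.
\hfill\qed

\section{Lifting $S(\g^*)^\g$ to $U(\g^*)$}\label{sect:theta}

Set $A=S(\g^*)^\g$, viewed as an algebra of polynomial functions on $\g$. The
Poisson bracket of $S(\g^*)$ is
$\{f,g\}(x)=\langle df(x)\otimes dg(x),\delta(x)\rangle$.

We identify $U(\g^*)$ with the continuous dual of $\cO_{G^*}$. As in
\cite{EH1}, a {\it Poisson trace} is a continuous linear form which vanishes on
all Poisson brackets. The Poisson traces on $\cO_{G^*}$ form a subalgebra of
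$U(\g^*)$, since $\Delta$ is a Poisson morphism. The space of Poisson traces on
$\cO_k$ is $A^{\otimes k}$, since $\{uv,w\}=\{u,vw\}+\{v,uw\}$. So whenever
Theorem \ref{thm:lin} applies, $A$ is the associated graded of a subalgebra of
$U(\g^*)$. This subalgebra need not be commutative: for abelian $\g$, it is all
of $U(\g^*)$.

\begin{theorem}\label{thm:theta}
Let $\g$ be weakly coboundary. The following conditions are equivalent:

1) $S(\g^*)^\g$ is Poisson commutative;

2) there is a filtered algebra morphism $\theta:S(\g^*)^\g\to U(\g^*)$ such that
$\on{gr}(\theta)$ is the inclusion into $S(\g^*)$.

When they hold, $\theta$ can be chosen to be an isomorphism onto the algebra of
Poisson traces on $\cO_{G^*}$.
\end{theorem}

The implication 2) $\Rightarrow$ 1) follows by taking the leading term of a
commutator. For the converse, we study the action of $\cT_k$ on
$A^{\otimes k}$.

For $a\in\z$, let $\partial_a$ be the derivative along $a$. For
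$E\in\on{Der}(\g)$, let $\widehat E$ be the vector field $x\mapsto E(x)$ on $\g$.
These operators preserve $A$, and $[\partial_a,\widehat E]=\partial_{E(a)}$. The
transpose of $CE^{(i)}$ is $\widehat E^{(i)}\circ C(\partial)$. The transpose of
$\{w,-\}$ vanishes on $A^{\otimes k}$. So for $W\in\cT_k$, the transpose $W^t$
preserves $A^{\otimes k}$. We denote by $\mu:A^{\otimes k}\to A$ the product.

Let $K$ be the fraction field of $A$. It is finitely generated over $\KM$, as a
subfield of $\KM(\g)$. Let $K_0\subset K$ be the common kernel of the
$\partial_a$. Let $R$ be the localization of $S(\g^*)$ at a prime ideal of height
one, and set $R_0=R\cap K_0$. The ring $R_0$ is stable under each $\widehat E$.

The $\partial_a$ generate a torsion free module of finite type over $R\cap K$,
which is a discrete valuation ring or a field. This module is free, and by
Nakayama's lemma it has a basis $\partial_1,\ldots,\partial_p$ chosen among the
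$\partial_a$. If $\partial_a=\sum_j\phi_j\partial_j$, then commuting with
$\partial_b$ gives $\partial_b(\phi_j)=0$. Therefore
\begin{equation}\label{basis}
\partial_a\in R_0\partial_1+\cdots+R_0\partial_p\qquad(a\in\z).
\end{equation}
Complete this family to a $K$-basis $\partial_1,\ldots,\partial_q$ of
$\on{Der}_\KM(K)$.

An {\it ordered monomial} is an operator $A^{\otimes k}\to K$ of the form
$f_1\otimes\cdots\otimes f_k\mapsto
\prod_i\partial_q^{m_{iq}}\cdots\partial_1^{m_{i1}}(f_i)$. The top degree part of
a $K$-linear combination of ordered monomials defines a polynomial function on
$(\Omega_{K/\KM})^k$, its {\it symbol}. The values of the symbol at the points
$(df_1,\ldots,df_k)$, $f_i\in A$, are computed from the operator by iterated
commutators with multiplications. These points are Zariski dense, because the
$df$ form a $\KM$-subspace which spans $\Omega_{K/\KM}$. In particular, the
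ordered monomials are linearly independent over $K$.

Let $\cC_{k,m}(R)$ be the $R_0$-span of the operators
$\mu\circ C(\partial):A^{\otimes k}\to K$, where $C\in S^m(\z^{\oplus k})$. By
(\ref{basis}), it is the space of homogeneous polynomials of degree $m$ in $k$
copies of $\partial_1,\ldots,\partial_p$, with coefficients in $R_0$.

Finally, set $\mathfrak c_x=\{df(x)\,|\,f\in A\}\subset\g^*$ and
$$
N'_n=\{c\in N_n\,|\,c(x)\text{ vanishes on }\mathfrak c_x^{\otimes n}
\text{ for all }x\in\g\}.
$$
Define $\cL_{k,n}$ as in Proposition \ref{prop:twist}. For $W\in\cT_{k,n}$ and
$f_i\in A$, consider the function
$$
\sigma_W(f_1,\ldots,f_k):x\mapsto\tau(W)(x)\big(df_1(x),\ldots,df_k(x)\big).
$$
Since $M\mapsto M[k]$ is exact, $W$ belongs to $\cL_{k,n}$ if and only if
$\sigma_W=0$.

\begin{lemma}\label{lem:order}
1) If $W\in\cL_{k,n}$, then
$\cC_{k,m}(R)\circ W^t\subset\cC_{k,m+n-1}(R)$ for all $m\geq0$.

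2) $\cL_k$ is a Lie subalgebra of $\cT_k$.
\end{lemma}

{\em Proof.} We first show that for any $W\in\cT_{k,n}$,
\begin{equation}\label{split}
\mu\circ W^t=P'+P'',
\end{equation}
where $P'\in\cC_{k,n-1}(R)$, and $P''$ is a $K$-linear combination of ordered
monomials of degree exactly $n$, with symbol $\sigma_W$. It is enough to treat
the generators.

If $W=\{w,-\}$, then $\mu\circ W^t=0$. Also $\sigma_W=0$, because
$x\cdot df(x)=0$ for $f\in A$.

If $W=CE^{(i)}$, use (\ref{basis}) to write $C(\partial)$ as a sum of terms
$\phi_1\partial^{\alpha_1}\otimes\cdots\otimes\phi_k\partial^{\alpha_k}$. Here
$\phi_j\in R_0$, and the $\partial^{\alpha_j}$ are monomials in
$\partial_1,\ldots,\partial_p$ of total degree $n-1$. We have
$$
\widehat E\circ\phi_i\partial^{\alpha_i}=
\widehat E(\phi_i)\,\partial^{\alpha_i}+\phi_i\,\widehat E\,\partial^{\alpha_i}.
$$
The first terms give $P'$, since $\widehat E(\phi_i)\in R_0$. In the second
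terms, expand $\widehat E$ in the basis $\partial_1,\ldots,\partial_q$. Each
$\partial_j\partial^{\alpha_i}$ is ordered, because
$\partial_1,\ldots,\partial_p$ commute. These terms give $P''$, whose symbol is
$C(df_1,\ldots,df_k)\widehat E(f_i)=\sigma_W(f_1,\ldots,f_k)$. This proves
(\ref{split}).

Let $W\in\cL_{k,n}$. Then $P''=0$, so $\mu\circ W^t\in\cC_{k,n-1}(R)$. For
$C\in S^m(\z^{\oplus k})$, the Leibniz rule gives
$$
\mu\circ C(\partial)\circ W^t=\mu\circ W^t\circ C(\partial)
+\mu\circ W(C)(\partial),
$$
and $W(C)\in S^{m+n-1}(\z^{\oplus k})$. This proves 1).

If also $W'\in\cL_{k,n'}$, then 1) gives
$\mu\circ[W,W']^t\in\cC_{k,n+n'-2}(R)$. So in the decomposition (\ref{split}) of
$[W,W']\in\cT_{k,n+n'-1}$, the part $P''$ is zero. Hence $\sigma_{[W,W']}=0$,
which proves 2).
\hfill\qed\medskip

{\em Proof of Theorem \ref{thm:theta}.} Assume 1). It says that
$\delta\in N'_2$. By Lemma \ref{lem:order} and Proposition \ref{prop:twist}, we
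have $\Delta=e^W\circ\Delta_0$ in some coordinate system, with $W\in\cL_2$. By
Theorem \ref{thm:twist}, this coordinate system is a Poisson isomorphism. Its
transpose is a filtered linear isomorphism $U(\g^*)\to S(\g^*)$, whose associated
graded is the identity. It identifies the algebra of Poisson traces with
$(A,*)$, where
$$
f*g=\mu\big(e^{W^t}(f\otimes g)\big).
$$
It remains to find an algebra isomorphism $\Theta:A\to(A,*)$ such that
$\Theta-\id$ lowers degrees.

\smallskip
{\it The cocycle.} By Lemma \ref{lem:order}, the component $J_m$ of $*$ which
lowers degrees by $m$ belongs to $\cC_{2,m}(R)$, for every $R$. Fix $R$, and
write $u,v$ for the two copies of $(\partial_1,\ldots,\partial_p)$. Then $*$ is
given by a series
$$
J(u,v)=\sum_{m\geq0}J_m(u,v)\in R_0[[u,v]].
$$
As $J_m$ lowers degrees by $m$, its coefficients are homogeneous rational
functions of degree $0$. As $1$ is the unit of $*$, we have $J(u,0)=J(0,v)=1$,
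so $J_1=0$. The derivations $\partial_1,\ldots,\partial_p$ kill the coefficients
of $J$. So, by the linear independence of ordered monomials, the associativity
of $*$ reads
$$
J(u,v)J(u+v,w)=J(v,w)J(u,v+w).
$$
Thus $\log J$ is a co-Hochschild $2$-cocycle, with lowest term $J_2$.

\smallskip
{\it Its class is zero.} The inversion of $G^*$ reverses the Poisson bracket.
So the antipode $S$ of $U(\g^*)$ preserves the Poisson traces. It gives an
involutive antiautomorphism of $(A,*)$, which multiplies leading terms of degree
$d$ by $(-1)^d$. Let $f,g\in A$ be homogeneous of degrees $d,d'$, and set
$$
\hat f=\tfrac12(f+(-1)^dSf),\qquad \hat g=\tfrac12(g+(-1)^{d'}Sg),\qquad
h=\hat f*\hat g-\hat g*\hat f.
$$
Since $J_1=0$, $h$ has degree $\leq d+d'-2$, and its part of degree $d+d'-2$ is
$J_2(f\otimes g)-J_2(g\otimes f)$. On the other hand, $Sh=-(-1)^{d+d'}h$. So this
part vanishes, and $J_2$ is symmetric.

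By (H), with scalars extended to $R_0$, there is a unique $j\in R_0[[u]]$ without
terms of degree $\leq1$ such that
\begin{equation}\label{duflo}
J(u,v)\,e^{j(u)}e^{j(v)}=e^{j(u+v)}.
\end{equation}
Its coefficients are again homogeneous of degree $0$. Set
$\Theta=e^{j(\partial)}:A\to K$. This is a finite sum on each polynomial.

\smallskip
{\it Absence of poles.} Changing $R$ replaces
$\partial_1,\ldots,\partial_p$ by another $K_0$-basis of
$\sum_{a\in\z}K_0\partial_a$. The solution of (\ref{duflo}) without terms of
degree $\leq1$ is also unique over $K_0$. So the operator $\Theta$ does not
depend on $R$. Its values therefore lie in every $R$. The intersection of the
rings $R$ is $S(\g^*)$, and $K\cap S(\g^*)=A$. Hence $\Theta(A)\subset A$.

The operator $\Theta-\id$ lowers degrees, so $\Theta$ is bijective. Finally,
(\ref{duflo}) and the Leibniz rule give $\Theta(f)*\Theta(g)=\Theta(fg)$.
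\hfill\qed\medskip

\begin{remark}
If $\g$ is coboundary, then 1) holds because $x\cdot df(x)=0$ for $f\in A$. One
can take $W$ Hamiltonian, so that $J=1$, and one recovers Theorem 3.3 of
\cite{EH1}. We do not know whether 1) implies 2) for arbitrary Lie bialgebras.
\end{remark}

\section{Examples}\label{sect:ex}

\begin{example}
If $\delta(\g)\subset\wedge^2(\z)$, then $\delta$ vanishes on $[\g,\g]$. Linear
maps $\g/[\g,\g]\to\z$ are derivations, so $\g$ is weakly coboundary.

Next, let $\g$ be a Lie ideal and a sub-bialgebra of a coboundary Lie bialgebra
$(\tilde\g,r)$. For $x\in\g$, the tensors $[x\otimes1,r]\in\g\otimes\tilde\g$ and
$[1\otimes x,r]\in\tilde\g\otimes\g$ have their sum in $\g\otimes\g$. So both lie
in $\g\otimes\g$. Then $(x,y)\mapsto[x\otimes1+1\otimes y,r]$ is a cocycle of
$\g\oplus\g$ with values in $\g\otimes\g$. By (\ref{kunneth}), $\g$ is weakly
coboundary.
\end{example}

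\begin{example}
We give Lie bialgebras satisfying the conditions of Theorem \ref{thm:theta},
whose invariants do not all come from a coboundary quotient. Let $m\geq2$,
$V=\KM^{2m+1}$ and $\Omega=e^0\wedge\sum_{i=1}^m e^{2i-1}\wedge e^{2i}
\in\wedge^3(V^*)$. Set $\g=V\oplus V^*$, with $V^*$ central and
$[v,w]=\Omega(v,w,-)$. Any linear map $\delta:V\to\wedge^2(V^*)$, extended by $0$
on $V^*$, makes $\g$ a weakly coboundary Lie bialgebra.

For generic $x=(v,z)$, the form $\Omega(v,-,-)$ has rank $2m$, so
$[x,\g]=v^\perp\subset V^*$. For $f\in A$, the restriction of $df(x)$ to $V^*$ is
therefore proportional to $v$. Hence $A$ is Poisson commutative.

These cobrackets form a space of dimension $m(2m+1)^2$. Give $V,V^*$ the degrees
$1,2$. Then $\delta$ has degree $3$, so the coboundaries among them come from
$r\in V\wedge V^*$, a space of dimension $(2m+1)^2$. Thus a generic $\delta$ is
not a coboundary. Moreover, $A$ contains the nondegenerate quadratic form $z(v)$,
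which does not factor through a proper quotient of $\g$.
\end{example}

\begin{example}\label{ex:proj}
We give Lie bialgebras satisfying the hypothesis of Theorem \ref{thm:lin}, whose
dressing action is not linearizable. Let $n\geq1$. Equip
$\mathfrak s=\mathfrak{sl}_{n+1}\oplus\mathfrak{sl}_n$ with the form
$\kappa(P,Q)=\on{tr}P^2-\on{tr}Q^2$, and
$\mathfrak d=\mathfrak s\oplus\mathfrak s$ with $\kappa\oplus(-\kappa)$. Let
$V=\on{Hom}(\KM^n,\KM^{n+1})$, and let $\iota\in V$ be the standard inclusion.
The Lie algebra $\mathfrak d$ acts on $V\oplus V$. Let $\g$ be the stabilizer of
the line $\ell=\KM(\iota,\iota)$. It consists of the pairs of elements
$$
\left(\begin{pmatrix}Q_i+t&b_i\\0&-nt\end{pmatrix},\,Q_i\right)\in\mathfrak s,
\qquad i=1,2,
$$
with the same scalar $t$. On each of them $\kappa=n(n+1)t^2$. Also
$\dim\g=2n^2+2n-1=\frac12\dim\mathfrak d$. So $\g$ is Lagrangian.

Let $\mathfrak t\subset\mathfrak d$ be the diagonal subalgebra. Take a Lagrangian
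complement of $\g\cap\mathfrak t$ in $\mathfrak t$. Add to it, in each copy of
$\mathfrak s$, the pairs $(P,Q)$ with $P$ strictly lower and $Q$ strictly upper
triangular. The result is a Lagrangian subalgebra complementary to $\g$. So $\g$
is a Lie bialgebra with double $\mathfrak d$.

By (\ref{dress}), the fields $v_x,\xi^L$ define a transitive action of
$\mathfrak d$ on $G^*$, with isotropy $\g$. As
$\dim\mathbb P(V\oplus V)=\dim\g$, this identifies $G^*$ with the formal
neighborhood of $\ell$ in $\mathbb P(V\oplus V)$. In an affine chart centered at
$\ell$, we get, up to sign, $v_x(\xi)=B_x\xi-\lambda_x(\xi)\xi$ with
$B_x,\lambda_x$ linear. So Theorem \ref{thm:lin} applies.

Suppose that a change of coordinates removes all the quadratic parts. Taking
divergences, we get $\lambda_x=\beta\circ B_x$ for a linear form $\beta$
independent of $x$. Then $1-\beta$ defines a linear form on $V\oplus V$, nonzero
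on $\ell$, which is an eigenvector of $\g$ with eigenvalue $t$. It must vanish on
the images of the elements with $Q_i=0$, $t=0$. But the span of these images
contains $\ell$, a contradiction.

So $G^*$ is linearizable and its dressing action is not. By Proposition
\ref{prop:weaklin} and Theorem \ref{thm:twist}, $\g$ has no functional twist.
\end{example}

\end{document}
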